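\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\done}{~\hfill$\square$\medskip}

\begin{document}

\title{Convergence to Regular Polygons\\ under the $\beta$-Polygon Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\beta$-polygon flow is a nonlinear analogue of curve shortening for
closed polygons. Chow and Glickenstein asked whether it makes a polygon
asymptotically regular. This was known for triangles and for small
perturbations of a regular $n$-gon with $n\geq5$. We prove that for every
$\beta>0$ and $n\neq4$, every convex $n$-gon converges after rescaling to a
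regular $n$-gon. For $n=4$ the limit is a rhombus. This is a polygonal version
of the Gage--Hamilton theorem. Without any convexity or embeddedness assumption,
the same conclusion holds for almost every polygon in $\R^d$ with $d\geq3$. It
also holds for almost every planar polygon if $n\leq6$, if $n$ exceeds an
absolute constant, or if $\beta$ is below an absolute constant.
\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_n)$, with $n\geq3$, be a closed polygon in $\R^d$, with
$d\geq2$. Indices are taken modulo $n$, and $\ell_j:=|X_{j+1}-X_j|$ is the
length of the $j$th edge. Self-intersections and repeated vertices are allowed.
The \emph{$\beta$-polygon flow} is the system
\be\label{eq:flow}
\dot X_j=\ell_j^\beta(X_{j+1}-X_j)+\ell_{j-1}^\beta(X_{j-1}-X_j),
\quad j=1,\dots,n.
\ee
It is the negative gradient flow of $\frac1p\sum_j\ell_j^p$, where
$p:=\beta+2$. Its smooth model is the curve shortening flow, which shrinks every
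convex [embedded] closed plane curve to a round point, by the theorem of Gage
and Hamilton~\cite{GH} [Grayson~\cite{Gr}].

Chow and Glickenstein~\cite{CG} studied the case $\beta=0$. Here
\eqref{eq:flow} is linear, and a polygon with a nonzero first Fourier harmonic
converges after rescaling to an affine image of a regular polygon. Linear flows
of higher order behave in the same way~\cite{MM}. Such a limit can be
arbitrarily elongated. Chow and Glickenstein therefore asked whether the
nonlinear system drives a polygon to a \emph{regular} one.

Glickenstein and Liang~\cite{GL} gave a partial answer for $\beta>0$ and $d=2$.
They showed that every solution tends to its centroid, that every nondegenerate
triangle becomes equilateral, and that for $n\geq5$ the shape of the regular
$n$-gon is locally asymptotically stable. For $n=4$ they proved stability of the
square along a hypersurface, and observed numerically that other rhombi occur
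as limits. Assuming a lower bound on the angles along the solution, they also
showed that a subsequence of rescalings converges to some self-similar solution.
To our knowledge, no global result on convergence to the regular polygon was
known for $n\geq5$.

To state our results we need a name for the expected limits. We call a polygon
\emph{round} if $n\neq4$ and it is a planar convex regular $n$-gon, or if $n=4$
and it is a planar rhombus, possibly degenerate. Let
\[
\omega:=4\sin^2(\pi/n).
\]
We say that a solution of~\eqref{eq:flow} with centroid at the origin
\emph{shrinks to a round point} if $t^{1/\beta}X(t)$ converges, as $t\to\infty$,
to a round polygon with side length $(\beta\omega)^{-1/\beta}$.

The main difficulty is that \eqref{eq:flow} has other self-similar solutions,
including collinear and star polygons, and no classification of them is known.
Our first step is a spectral characterization of the round ones
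(Thm.~\ref{thm:round}). We then follow the signed areas of all the triangles
spanned by the vertices. These satisfy a positive linear system, and this rules
out a collapse to a non-round collinear shape. As a result, \emph{every convex
polygon shrinks to a round point, for all $n$ and all $\beta>0$}
(Thm.~\ref{thm:convex}).

The next step is to drop convexity. The conclusion cannot then hold for all
polygons, and for small $\beta$ it fails even for some simple pentagons
(Example~\ref{exa:simple}). We prove that it holds for \emph{almost every}
polygon when $d\geq3$. For $d=2$ we prove this when $n\leq6$, $n\geq n_0$, or
$\beta\leq\beta_0$, where $n_0$ and $\beta_0>0$ are absolute constants
(Thm.~\ref{thm:generic}). In the remaining planar cases we obtain the almost
everywhere statement only under an additional condition on the initial polygon.

Section~\ref{sec:prelim} collects the known results that we need.
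Section~\ref{sec:main} contains the theorems and their proofs, and
Section~\ref{sec:conc} describes what remains open.

Throughout, $\beta>0$ unless stated otherwise. A prime denotes transposition,
$\one\in\R^n$ is the vector of ones, and $a\times b:=a_1b_2-a_2b_1$ for
$a,b\in\R^2$. We view a polygon as an $n\times d$ matrix whose rows are the
vertices. Thus $Xu\in\R^n$ has entries $X_j\cdot u$. We write
$\langle X,Y\rangle:=\sum_jX_j\cdot Y_j$, $\|X\|^2:=\langle X,X\rangle$, and
$(\Delta X)_j:=X_{j+1}-X_j$. The flow preserves the centroid and commutes with
translations, so we work in the space $\mathcal P$ of polygons with
$\sum_jX_j=0$. Its unit sphere is denoted by $\mathcal S$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sign variations and minors of order three}

For $x\in\R^n$, let $s_c^-(x)$ be the number of sign changes in the cyclic
sequence obtained by deleting the zero entries of $x$. Let $s_c^+(x)$ be the
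largest number of cyclic sign changes that can be obtained by assigning signs to
the zero entries. If $x^m\to x$, then
\be\label{eq:semi}
s_c^-(x)\leq s_c^-(x^m)\leq s_c^+(x)\quad\text{for all large }m.
\ee

For weights $w_1,\dots,w_n\geq0$, the matrix
$L_w:=\Delta'\operatorname{diag}(w)\Delta$ is the Laplacian of the weighted
cycle. It satisfies $L_w\one=0$. We denote its eigenvalues on $\one^\perp$ by
$\mu_1\leq\dots\leq\mu_{n-1}$. For unit weights $\mu_1=\omega$, and the
corresponding eigenspace is spanned by $\cos(2\pi j/n)$ and $\sin(2\pi j/n)$.
This is the discrete Wirtinger inequality~\cite{FTT}.

We use the following result of Ben-Avraham, Sharon, Zarai and Margaliot.

\begin{Proposition}[\cite{BSZM}]\label{prop:cvd}
Let $w(t)$ be continuous nonnegative weights, and let $\Phi$ solve
$\dot\Phi=-L_{w(t)}\Phi$, $\Phi(0)=I$.
\begin{enumerate}
\item For $t\geq0$, all odd-order minors of $\Phi(t)$ are nonnegative, and
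$s_c^-(\Phi(t)x)\leq s_c^-(x)$ for all $x\in\R^n$.
\item If at most one weight vanishes at each time, then all odd-order minors of
$\Phi(t)$ are positive for $t>0$.
\end{enumerate}
\end{Proposition}

In the numbering of the arXiv version of~\cite{BSZM}, the second assertion
follows from Thm.~6 and Corollary~1, since $-L_{w(t)}$ is then irreducible. The
first follows by replacing $w$ with $w+\varepsilon\one$, letting
$\varepsilon\to0$, and applying Thm.~3 there.

For $x,y,z\in\R^n$, let $x\wedge y\wedge z$ be the vector of all $3\times3$
minors of the matrix $\begin{bmatrix}x&y&z\end{bmatrix}$. The third
multiplicative compound $M^{(3)}$ of $M\in\R^{n\times n}$ is the matrix of its
minors of order three. It and the additive compound $M^{[3]}$ satisfy
\begin{align*}
M^{(3)}(x\wedge y\wedge z)&=Mx\wedge My\wedge Mz,\\
M^{[3]}(x\wedge y\wedge z)&=Mx\wedge y\wedge z+x\wedge My\wedge z
+x\wedge y\wedge Mz.
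\end{align*}
If $M$ is symmetric then so are both compounds. By the Cauchy--Binet formula,
the inner product of two wedge products is the determinant of the $3\times3$
matrix of inner products of their factors.

The next lemma is a form of the classical oscillation theorem for periodic
Jacobi matrices (see also~\cite{FO}).

\begin{Lemma}\label{lem:perron}
Suppose that at most one weight vanishes. Then $L_w^{[3]}$ has an entrywise
positive eigenvector with eigenvalue $\mu_1+\mu_2$. If $n\geq4$ then
$\mu_2<\mu_3$.
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:perron}.}
By Prop.~\ref{prop:cvd}, the matrix $(\exp(-L_w))^{(3)}$ is entrywise positive.
The wedge products of triples from an orthonormal eigenbasis of $L_w$ form an
eigenbasis for it and for $L_w^{[3]}$. Its largest eigenvalue is therefore
$\exp(-\mu_1-\mu_2)$. By Perron's theorem this eigenvalue is simple and has a
positive eigenvector.\done

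For a planar polygon $X$ with columns $x,y$, define
\[
a(X):=\one\wedge x\wedge y.
\]
The entry of $a(X)$ indexed by $i<j<k$ is twice the signed area of the triangle
$X_iX_jX_k$.

\begin{Definition}
A planar polygon is \emph{convex} if $a(X)\neq0$ and the entries of $a(X)$ are
all nonnegative or all nonpositive. It is \emph{strictly convex} if, in
addition, no entry is zero.
\end{Definition}

Thus a convex polygon may have repeated vertices and straight angles, but it is
not contained in a line.

\subsection{Gradient flows}

We need two general results. The first is Kurdyka's extension of a theorem of
\L ojasiewicz.

\begin{Proposition}[\cite{Ku}]\label{prop:kurdyka}
Let $f$ be a positive $C^1$ function on a bounded open subset of a Euclidean
space, and suppose that $f$ is definable in an o-minimal structure. Then every
trajectory of $-\nabla f$ has finite length.
\end{Proposition}

The real field with exponentiation is o-minimal~\cite{Wi}, so functions built
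from arithmetic operations and real powers are covered. The second result is a
consequence of the center-stable manifold theorem. It does not require the fixed
points to be isolated.

\begin{Proposition}[\cite{Lee}]\label{prop:avoid}
Let $g$ be a $C^1$ diffeomorphism of a compact manifold. The set of points whose
iterates converge to a fixed point at which $Dg$ has an eigenvalue of modulus
larger than one has measure zero.
\end{Proposition}

\section{Main Results}\label{sec:main}

We first show that every solution has a limiting shape. The rest of this section
identifies that shape.

\subsection{Limiting shapes}

Write $L(X):=L_w$ with $w_j:=\ell_j^\beta$, so that \eqref{eq:flow} becomes
$\dot X=-L(X)X$. On $\mathcal P\setminus\{0\}$ define
\[
R(X):=\|X\|^{-p}\sum_j\ell_j^p.
\]
Since $p>2$, this is a positive $C^2$ function, and the vector field
in~\eqref{eq:flow} is $C^1$.

\begin{Definition}
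A polygon $X\in\mathcal S$ is a \emph{shrinker} if $L(X)X=\lambda X$ for some
$\lambda\in\R$.
\end{Definition}

The shrinkers are the critical points of $R$ on $\mathcal S$, and
$\lambda=R(X)>0$. When discussing a shrinker, we use $w_j$ and $\mu_j$ for the
weights and eigenvalues of $L(X)$.

\begin{Lemma}\label{lem:limit}
Let $X(0)\in\mathcal P\setminus\{0\}$. The solution of~\eqref{eq:flow} exists
and is nonzero for all $t\geq0$. In the time variable
$\tau:=\int_0^t\|X(s)\|^\beta ds$, which tends to infinity with $t$, the polygon
$Y:=X/\|X\|$ satisfies
\be\label{eq:norm}
\frac{dY}{d\tau}=-L(Y)Y+R(Y)Y=-\frac1p\nabla R(Y).
\ee
It converges to a shrinker $Y^*$, and
$t^{1/\beta}X(t)\to(\beta R(Y^*))^{-1/\beta}Y^*$.
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:limit}.}
We have $\frac{d}{dt}\|X\|^2=-2\|X\|^pR(Y)$, so
\be\label{eq:size}
\frac{d}{dt}\|X\|^{-\beta}=\beta R(Y).
\ee
On $\mathcal S$ the function $R$ lies between two positive constants. Hence the
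solution is global and nonzero, and $\tau\to\infty$. Differentiating $Y$ gives
\eqref{eq:norm}. Apply Prop.~\ref{prop:kurdyka} to $R$ on
$\{X\in\mathcal P:1/2<\|X\|<2\}$. It shows that $Y(\tau)$ converges, and its
limit is an equilibrium of~\eqref{eq:norm}. The last assertion follows by
integrating~\eqref{eq:size}.\done

For a shrinker, let $P_j:=w_j(\Delta X)_j$ and $\kappa:=1/(1+\beta)\in(0,1)$.
Then $w_j=|P_j|^{1-\kappa}$, and the shrinker equation is equivalent to
\be\label{eq:rec}
P_j-P_{j-1}=-\lambda X_j,\qquad X_{j+1}-X_j=|P_j|^{\kappa-1}P_j,
\ee
where the last expression is zero when $P_j=0$.

\begin{Lemma}\label{lem:planar}
Every shrinker $X$ lies in a plane through the origin. Suppose that $X$ is not
collinear, and identify this plane with $\R^2$, suitably oriented. Then all
weights are positive, and $X$ turns left at every vertex by an angle in
$(0,\pi)$. If these angles sum to $2\pi k$, then
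\be\label{eq:2k}
s_c^-(Xu)\geq s_c^-(Pu)=2k\quad\text{for all }u\in\R^2\setminus\{0\}.
\ee
\end{Lemma}

We call the positive integer $k$ the \emph{turning number} of $X$.

{\sl Proof of Lemma~\ref{lem:planar}.}
By~\eqref{eq:rec}, $X_{j+1}$ lies in the span of $X_{j-1}$ and $X_j$. Hence any
two consecutive vertices span a subspace containing all the vertices. If $X$ is
not collinear, then consecutive vertices are linearly independent, so all
weights are positive.

Eq.~\eqref{eq:rec} also gives
$X_j\times P_{j-1}=X_j\times P_j=X_{j+1}\times P_j$. Thus
$X_j\times P_j=w_jX_j\times X_{j+1}$ is a nonzero constant, and we choose the
orientation that makes it positive. Then
$P_{j-1}\times P_j=\lambda X_j\times P_{j-1}>0$, which proves the assertion on
the angles.

The vectors $P_j$ go $k$ times around the origin in steps smaller than $\pi$, so
$s_c^-(Pu)=2k$. Between two entries of opposite signs, a sequence has an
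increment with the sign of the later entry. Hence taking cyclic differences
cannot reduce $s_c^-$, and the first equation in~\eqref{eq:rec}
gives~\eqref{eq:2k}.\done

\subsection{A characterization of the round shrinkers}

The columns of a shrinker lie in an eigenspace of $L(X)$. The next result shows
that the position of the eigenvalue determines whether the shrinker is round.

\begin{Theorem}\label{thm:round}
For a shrinker $X$, each of the following conditions implies the other two:
\begin{enumerate}
\item $X$ is round;
\item $X$ minimizes $R$ on $\mathcal S$;
\item $\lambda=\mu_1$.
\end{enumerate}
A non-collinear shrinker satisfies them if and only if its turning number is one.
\end{Theorem}

\begin{Example}
For $1\leq k<n/2$, let $X_j=n^{-1/2}(\cos(2\pi kj/n),\sin(2\pi kj/n))$. All
edges have the same length $\ell$, so $X$ is a shrinker with
$\lambda=4\ell^\beta\sin^2(\pi k/n)$ and $\mu_1=\ell^\beta\omega$. Its turning
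number is $k$, and indeed $\lambda=\mu_1$ only for $k=1$.
\end{Example}

{\sl Proof of Thm.~\ref{thm:round}.}
For any polygon in $\mathcal S$, the power mean inequality and the discrete
Wirtinger inequality give
\[
\sum_j\ell_j^p\geq n^{-\beta/2}\Big(\sum_j\ell_j^2\Big)^{p/2}
\geq n^{-\beta/2}\omega^{p/2}.
\]
Equality holds exactly for the equilateral polygons with vertices
$b\cos(2\pi j/n)+c\sin(2\pi j/n)$, where $b,c\in\R^d$. For vertices of this form,
\[
\frac{\ell_j^2}{\omega}=\frac{|b|^2+|c|^2}{2}
+\frac{|c|^2-|b|^2}{2}\cos\phi_j-(b\cdot c)\sin\phi_j,
\qquad \phi_j:=\frac{2\pi(2j+1)}{n}.
\]
If $n\neq4$, the angles $\phi_j$ take at least three values modulo $2\pi$, so the
polygon is equilateral exactly when $|b|=|c|$ and $b\cdot c=0$. If $n=4$, it is
equilateral exactly when $b\cdot c=0$. This proves the equivalence of 1) and 2).
It also shows that a round shrinker with side $\ell$ satisfies
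\be\label{eq:side}
\lambda=\ell^\beta\omega=\mu_1,
\ee
so 1) implies 3).

Assume 3), and pick $Y\in\mathcal S$. By H\"older's inequality,
\[
\lambda\leq\langle Y,L(X)Y\rangle=\sum_j\ell_j^\beta|(\Delta Y)_j|^2
\leq\lambda^{\beta/p}R(Y)^{2/p}.
\]
Thus $R(X)=\lambda\leq R(Y)$, which is 2).

Finally, suppose that $X$ is not collinear. If it is round then its turning
number is one. Conversely, a closed polygon that turns left at every vertex by
an angle in $(0,\pi)$, with total angle $2\pi$, is strictly convex. In this case
$a(X)$ is not orthogonal to the positive eigenvector in
Lemma~\ref{lem:perron}. Since $L(X)^{[3]}a(X)=2\lambda a(X)$, it follows that
$2\lambda=\mu_1+\mu_2$. An eigenvalue $\lambda>\mu_1$ would satisfy
$\lambda\geq\mu_2$ and hence $2\lambda>\mu_1+\mu_2$. So $\lambda=\mu_1$.\done

By Lemma~\ref{lem:limit} and~\eqref{eq:side}, a solution shrinks to a round
point if and only if its limiting shrinker $Y^*$ is round.

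\subsection{Convex polygons}

\begin{Theorem}\label{thm:convex}
For all $n\geq3$ and $\beta>0$, a convex $n$-gon remains convex
under~\eqref{eq:flow}, keeps its orientation, and shrinks to a round point.
\end{Theorem}

\begin{Example}
A rectangle remains a rectangle, and each side length satisfies
$\dot\ell=-2\ell^{\beta+1}$. Hence
$\ell(t)=(\ell(0)^{-\beta}+2\beta t)^{-1/\beta}$, and $t^{1/\beta}X(t)$ tends to
a square with side $(2\beta)^{-1/\beta}$. This agrees with
Thm.~\ref{thm:convex}, as $\omega=2$. In contrast, for $\beta=0$ the aspect
ratio never changes.
\end{Example}

{\sl Proof of Thm.~\ref{thm:convex}.}
After a reflection we may assume that $a(X(0))\geq0$ entrywise. Let $\Phi$ be as
in Prop.~\ref{prop:cvd}, with the weights of the solution $X(t)$. Then
$X(t)=\Phi(t)X(0)$ and $\Phi(t)\one=\one$, so
\[
a(X(t))=\Phi(t)^{(3)}a(X(0)).
\]
The matrix $\Phi(t)^{(3)}$ is nonsingular and entrywise nonnegative. This proves
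that convexity and orientation are preserved.

Let $Y(\tau)$ and $Y^*$ be as in Lemma~\ref{lem:limit}, and put $L^*:=L(Y^*)$
and $\lambda:=R(Y^*)$. The vector $a(\tau):=a(Y(\tau))$ is bounded, nonzero and
nonnegative. By~\eqref{eq:norm},
\be\label{eq:area}
\frac{da}{d\tau}=\big(2R(Y)I-L(Y)^{[3]}\big)a.
\ee
Suppose that $Y^*$ is not round, so that $\lambda>\mu_1$ by
Thm.~\ref{thm:round}. We will find an eigenvector $v$ of $(L^*)^{[3]}$, with an
eigenvalue $\sigma<2\lambda$, and a number $\delta>0$ such that
\be\label{eq:cone}
|v'a(\tau)|\geq\delta|a(\tau)|\quad\text{for all large }\tau.
\ee
The matrix in~\eqref{eq:area} tends to the symmetric matrix
$2\lambda I-(L^*)^{[3]}$, so \eqref{eq:cone} implies
\[
\frac{d}{d\tau}\log|v'a(\tau)|=2\lambda-\sigma+o(1).
\]
This contradicts the boundedness of $a(\tau)$. The construction of $v$ depends
on the weights of $Y^*$.

\noindent{\sl Case 1.} At most one weight vanishes. Let $v$ be the positive
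eigenvector in Lemma~\ref{lem:perron}. Since $\lambda>\mu_1$ is an eigenvalue of
$L^*$, we have $\sigma=\mu_1+\mu_2<2\lambda$. Since $a(\tau)\geq0$,
inequality~\eqref{eq:cone} holds with $\delta$ equal to the smallest entry
of~$v$.

\noindent{\sl Case 2.} At least two weights vanish. By Lemma~\ref{lem:planar},
$Y^*$ is collinear. After a rotation its columns are $x^*$ and $0$, with
$|x^*|=1$. Removing two edges of weight zero splits the index cycle into
nonempty arcs $A$ and $B$. Define $f_j:=1/|A|$ for $j\in A$, and $f_j:=-1/|B|$
for $j\in B$. Then $\one,x^*,f$ are orthogonal eigenvectors of $L^*$, with
eigenvalues $0,\lambda,0$. Hence
\[
v:=n^{-1/2}\one\wedge x^*\wedge f
\]
is an eigenvector of $(L^*)^{[3]}$ with $\sigma=\lambda<2\lambda$.

Let $U(\tau)$ be the three-dimensional space spanned by $\one$ and the two
columns of $Y(\tau)$. The Gram--Schmidt process gives an orthonormal basis
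$n^{-1/2}\one,\xi(\tau),\eta(\tau)$ of $U(\tau)$, with $\xi(\tau)\to x^*$. In
particular, $f'\xi\to0$. The wedge product of this basis is $a/|a|$, so
\be\label{eq:feta}
v'a/|a|=(\xi'x^*)(f'\eta)-(\eta'x^*)(f'\xi)=f'\eta+o(1).
\ee

There is a unit vector $g\in U(\tau)$ that is nonnegative on $A$ and nonpositive
on $B$. Indeed, for a strictly convex polygon, the line through the midpoints of
the two removed edges separates the two arcs, and $g$ lists the values of an
affine function that vanishes on this line. In general, apply this to
$\exp(-\varepsilon L_{\one})Y(\tau)$, which is strictly convex by
Prop.~\ref{prop:cvd}, and pass to a limit as $\varepsilon\downarrow0$. For this
$g$,
\[
\frac1n\leq\frac1n\sum_j|g_j|\leq f'g\leq|f'\xi|+|f'\eta|.
\]
Together with~\eqref{eq:feta}, this proves~\eqref{eq:cone} with
$\delta=1/(2n)$.\done

\subsection{Almost all polygons}

We now allow arbitrary initial polygons. ``Almost every'' refers to Lebesgue
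measure on $\mathcal P$.

\begin{Theorem}\label{thm:generic}
There are absolute constants $n_0$ and $\beta_0>0$ such that almost every
$n$-gon in $\R^d$ shrinks to a round point under~\eqref{eq:flow} whenever at
least one of the following conditions holds:
\be\label{eq:range}
d\geq3,\qquad n\leq6,\qquad n\geq n_0,\qquad \beta\leq\beta_0.
\ee
For $d=2$ and arbitrary $n$ and $\beta$, the same conclusion holds for almost
every $X\in\mathcal P$ that satisfies $s_c^-(Xu)\leq2$ for some $u\neq0$.
\end{Theorem}

The last condition holds, for example, if some line through the centroid meets
the edges only twice. The next example shows that the exceptional set can
contain simple polygons.

\begin{Example}\label{exa:simple}
For $s\in\R$, let $X^s$ be the pentagon with vertices
\[
(-1,s),\quad(0,-1),\quad(1,s),\quad(1/2,\,1+s/2),\quad(0,1).
\]
Its two arcs between $(-1,s)$ and $(1,s)$ are graphs over $[-1,1]$ that meet
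only at their ends, so $X^s$ is simple for every $s$. For $\beta=0$, the
rescaled centered solution tends to its first Fourier harmonic. This is an
affine image of a regular pentagon, with signed area proportional to
\[
\sin(2\pi/5)\sum_jX^s_j\times X^s_{j+1}
+\sin(4\pi/5)\sum_jX^s_j\times X^s_{j+2}.
\]
This expression is affine in $s$, with slope $-\sin(4\pi/5)\neq0$. Thus for
large $s_0$, the solutions starting at $X^{\pm s_0}$ are strictly convex, with
opposite orientations, at some finite time. By continuous dependence on $\beta$,
the same holds for all small $\beta>0$.

Fix such a $\beta$. Consider the set of $s$ for which the solution becomes
strictly convex with positive [negative] orientation. These two sets are open
and nonempty, and they are disjoint by Thm.~\ref{thm:convex}. Some $s$ therefore
belongs to neither, and the simple pentagon $X^s$ does not shrink to a round
point.
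\end{Example}

To prove Thm.~\ref{thm:generic}, we study the second variation of $R$. At a
shrinker $X$, let $T_j$ be the unit vector along the $j$th edge (any unit vector
if $\ell_j=0$), and define the quadratic form
\be\label{eq:hess}
H(Y):=\sum_jw_j\Big(|(\Delta Y)_j|^2+\beta\big(T_j\cdot(\Delta Y)_j\big)^2\Big)
-\lambda\|Y\|^2,\quad Y\in\mathcal P.
\ee
Its restriction to $X^\perp$ is the Hessian of $R/p$ on $\mathcal S$ at $X$. We
call $X$ \emph{unstable} if $H(Y)<0$ for some $Y\in\mathcal P$. The associated
bilinear form satisfies $H(X,Y)=\beta\lambda\langle X,Y\rangle$, so projecting
$Y$ onto $X^\perp$ does not increase $H$. Hence at an unstable shrinker the
linearization of~\eqref{eq:norm} on $\mathcal S$ has a positive eigenvalue.

\begin{Proposition}\label{prop:unstable}
There are absolute constants $n_0$ and $\beta_0>0$ such that a shrinker that is
not round is unstable whenever it is collinear or one of the
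conditions~\eqref{eq:range} holds.
\end{Proposition}

The proof requires two lemmas. The first is a necessary condition for stability
in the plane.

\begin{Lemma}\label{lem:dual}
Let $d=2$. A non-collinear shrinker that is not unstable satisfies
\[
\frac{\lambda}{\max_jw_j}\leq\frac{2\omega}{1+\kappa}.
\]
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:dual}.}
Let $K$ be the positive definite operator on $(\R^2)^n$ with diagonal blocks
$w_j(I+\beta T_jT_j')$. Then
$H(Y)=\langle Y,\Delta'K\Delta Y\rangle-\lambda\|Y\|^2$. By assumption,
$\Delta'K\Delta$ has exactly two eigenvalues below $\lambda$, namely the zero
eigenvalues of the translations. The operator $K^{1/2}\Delta\Delta'K^{1/2}$ has
the same spectrum. By Sylvester's law of inertia, the form
\[
D(V):=\|\Delta'V\|^2-\lambda\langle V,K^{-1}V\rangle
\]
is not negative definite on any three-dimensional subspace.

Let $N_j$ be a unit normal to $T_j$. The blocks of $K^{-1}$ are
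$w_j^{-1}(N_jN_j'+\kappa T_jT_j')$. Thus
$\langle V,K^{-1}V\rangle\geq G(V)/\max_jw_j$, where
\[
G(V):=\sum_j\big((N_j\cdot V_j)^2+\kappa(T_j\cdot V_j)^2\big).
\]
Let $\mathcal E$ be the six-dimensional space of sequences
$V_j=b_0+b_1\cos(2\pi j/n)+b_2\sin(2\pi j/n)$, with $b_0,b_1,b_2\in\R^2$. On
$\mathcal E$ we have $\|\Delta'V\|^2\leq\omega\|V\|^2$. Rotating every $V_j$ by
$\pi/2$ is an isometry $V\mapsto\tilde V$ of $\mathcal E$, and
$G(V)+G(\tilde V)=(1+\kappa)\|V\|^2$. The six eigenvalues of $G$ on $\mathcal E$
are therefore symmetric about $(1+\kappa)/2$. Hence there is a three-dimensional
subspace on which $G(V)\geq\frac{1+\kappa}{2}\|V\|^2$, and there
\[
D(V)\leq\Big(\omega-\frac{(1+\kappa)\lambda}{2\max_jw_j}\Big)\|V\|^2.
\]
The coefficient on the right must be nonnegative.\done

The second lemma concerns the continuum limit of~\eqref{eq:rec}. It shows that
a short periodic orbit cannot make two turns.

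\begin{Lemma}\label{lem:ode}
Let $\kappa\in[0,1]$ and $0<T\leq2\sqrt2\,\pi$. Let $z:\R\to\R^2$ be a
$T$-periodic $C^1$ function with $|z(0)|=\max|z|=1$, such that
\[
\ddot z=-|z|^{\kappa-1}z\quad\text{wherever }z\neq0.
\]
Then one of the following holds:
\begin{enumerate}
\item the function $z(t)\cdot z(0)$ has fewer than four zeros in $[0,T)$, all of
them simple;
\item $z$ never vanishes, and its winding number about the origin on $[0,T]$ is
$\pm1$.
\end{enumerate}
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:ode}.}
Put $r:=|z|$. The quantities $J:=z\times\dot z$ and
$\frac12|\dot z|^2+\frac{1}{1+\kappa}r^{1+\kappa}$ are continuous, and they are
constant on each interval where $z\neq0$.

\noindent{\sl Case 1.} $J(0)=0$. Since $r$ is maximal at $t=0$, we have
$\dot z(0)=0$. So $z$ falls along a ray and reaches the origin at some time
$t_1$, with nonzero velocity. As $|\ddot z|\leq1$, we have $t_1\geq\sqrt2$.
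Since $z$ is $C^1$, it continues along the same line with the same energy.
Repeating this argument shows that the zeros of $z(t)\cdot z(0)$ are simple and
are spaced $2t_1\geq2\sqrt2$ apart. Their number in a period is
$T/(2t_1)\leq\pi<4$.

\noindent{\sl Case 2.} $J(0)\neq0$. On the maximal interval around $t=0$ where
$z\neq0$, we have $r\geq|J(0)|/\max|\dot z|$. So $z$ never vanishes and $J$ is
constant. After a reflection, $J>0$. The angular velocity of $z$ is
$\theta:=J/r^2$, and $\int_0^T\theta\,dt=2\pi k$, where $k\geq1$ is the winding
number.

Identify $\R^2$ with $\mathbb C$, and let $\zeta:=z-i\dot z$. Then
$\operatorname{Re}(z\bar\zeta)=r^2+J>0$, so $\zeta$ also has winding number $k$.
Conservation of energy gives $|\dot z|^2\geq2\int_r^1s^\kappa ds\geq1-r^2$, and
therefore
\[
|\zeta|^2=r^2+|\dot z|^2+2J\geq1+2J.
\]
Also, $\dot\zeta=i\zeta+i(r^{\kappa-1}-1)z$, with
$0\leq r^{\kappa-1}-1\leq r^{-1}-1$. Hence
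\be\label{eq:arg}
\frac{d}{dt}\arg\zeta=1+\frac{(r^{\kappa-1}-1)(r^2+J)}{|\zeta|^2}
\leq1+\frac{r(1-r)(1+\theta)}{1+2r^2\theta}.
\ee

We claim that the last fraction is at most $b:=0.27+0.1\,\theta$. This is
equivalent to
\[
(1+\theta+2b\theta)r^2-(1+\theta)r+b\geq0.
\]
This quadratic in $r$ has a negative discriminant, because
\[
4b(1+\theta+2b\theta)-(1+\theta)^2
=0.08\big(\theta(\theta-1.2)^2+0.3\,\theta^2-0.65\,\theta+1\big)
\]
and $0.65^2<4\cdot0.3$. This proves the claim.

Integrating~\eqref{eq:arg} now gives $2\pi k\leq1.27\,T+0.2\pi k$. Thus
$k\leq1.27\sqrt2/0.9<2$, where the last inequality is
$2\cdot1.27^2=3.2258<3.24=1.8^2$.\done

{\sl Proof of Prop.~\ref{prop:unstable}.}
Let $X$ be a shrinker that is not round, so $\lambda>\mu_1$ by
Thm.~\ref{thm:round}.

\noindent{\sl Case 1.} $X$ is collinear or $d\geq3$. By
Lemma~\ref{lem:planar} there is a unit vector $\nu\in\R^d$ orthogonal to all the
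vertices. Let $f\in\one^\perp$ be a unit eigenvector for $\mu_1$, and put
$Y_j:=f_j\nu$. Then $H(Y)=\mu_1-\lambda<0$. (This use of a spare dimension is a
standard device in low-rank semidefinite optimization, see e.g.~\cite{JBAS}.)

From here on, $d=2$ and $X$ is not collinear. By Lemma~\ref{lem:planar} and
Thm.~\ref{thm:round}, all weights are positive and the turning number is
$k\geq2$. Eq.~\eqref{eq:rec} gives
\be\label{eq:P}
P_{j+1}-2P_j+P_{j-1}=-(\lambda/w_j)P_j.
\ee

\noindent{\sl Case 2.} $n\leq6$. A solution of $L(X)x=\lambda x$ is determined
by two consecutive entries. So the eigenspace of $\lambda$ has dimension exactly
two, and it is spanned by the columns of $X$. As $\lambda>\mu_1$, we have
$n\geq4$. Then $\mu_2<\mu_3$ by Lemma~\ref{lem:perron}, which forces
$\lambda>\mu_2$. The sum $F\subseteq\one^\perp$ of the eigenspaces with
eigenvalues in $(0,\lambda]$ thus has dimension at least four. In particular,
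$n\in\{5,6\}$.

Let $\mathcal F$ be the space of polygons $Y$ whose columns lie in $F$ and that
satisfy $T_j\cdot(\Delta Y)_j=0$ for all $j$. Then
$\dim\mathcal F\geq8-n\geq2$. On $\mathcal F$,
\[
H(Y)=\langle Y,(L(X)-\lambda I)Y\rangle\leq0,
\]
with equality only if $Y_j=MX_j$ for some $M\in\R^{2\times2}$. In that case
$T_j'MT_j=0$ for all $j$.

The edges have at least three pairwise non-parallel directions. Otherwise
$P_{j+1}$ is parallel to $P_{j-1}$ and not to $P_j$, for every $j$. Then
\eqref{eq:P} gives $P_{j+1}=-P_{j-1}$, so $n$ is divisible by four, a
contradiction. It follows that $M$ is skew-symmetric. Hence the zeros of $H$ in
$\mathcal F$ lie in a one-dimensional subspace, and $X$ is unstable.

For the two remaining cases, normalize by setting $Z_j:=P_j/\max_i|P_i|$ and
$h:=(\lambda/\max_iw_i)^{1/2}$. Since $w_j=|P_j|^{1-\kappa}$, Eq.~\eqref{eq:P}
becomes
\be\label{eq:Z}
Z_{j+1}-2Z_j+Z_{j-1}=-h^2|Z_j|^{\kappa-1}Z_j,\qquad\max_j|Z_j|=1.
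\ee
The polygon $Z$ winds $k\geq2$ times around the origin, and by~\eqref{eq:2k},
\be\label{eq:four}
s_c^-(Zu)\geq4\quad\text{for all }u\neq0.
\ee
If $X$ is not unstable, then Lemma~\ref{lem:dual} gives
\be\label{eq:h}
h^2\leq2\omega/(1+\kappa).
\ee

\noindent{\sl Case 3.} $n$ is large. If no suitable $n_0$ exists, there is a
sequence of polygons $Z$ as above that satisfy~\eqref{eq:h}, with $n\to\infty$
and with arbitrary values $\kappa\in(0,1)$. Shift the indices so that $|Z_0|=1$.
Let $Z(t)$ be the piecewise linear function with $Z(jh)=Z_j$. Its period is
$nh$, and \eqref{eq:h} gives $nh\leq2\sqrt2\,\pi$. In particular, $h\to0$.

By~\eqref{eq:Z}, consecutive slopes of $Z(t)$ differ by at most $h$. The slopes
have mean zero, so their norms are at most $nh$. By~\eqref{eq:four}, some $j$
satisfies $Z_j\cdot Z_0<0$, and hence $1\leq|Z_j-Z_0|\leq(nh)^2$.

The step function $\dot Z$ is within $h$ of a $1$-Lipschitz function. By the
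Arzel\`a--Ascoli theorem, we can pass to a subsequence along which $\kappa$
converges in $[0,1]$, the periods $nh$ converge to some
$T\in[1,2\sqrt2\,\pi]$, and $Z\to z$ and $\dot Z\to\dot z$ locally uniformly,
for a $T$-periodic $C^1$ function $z$. Summing~\eqref{eq:Z} over compact
intervals where $z\neq0$ and passing to the limit shows that $z$ satisfies the
hypotheses of Lemma~\ref{lem:ode}.

Consider terms far along the sequence. Under the first alternative in that
lemma, $Z(t)\cdot z(0)$ is strictly monotone near each zero of $z(t)\cdot z(0)$
and has no zeros elsewhere. This contradicts~\eqref{eq:four}. Under the second
alternative $Z$ has winding number $\pm1$, which contradicts $k\geq2$. So there
is an $n_0$ that works for all $\beta>0$.

\noindent{\sl Case 4.} $\beta$ is small. By Case~3, it suffices to find a
threshold for each fixed $n<n_0$. If there is none, we obtain a sequence that
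satisfies~\eqref{eq:Z}--\eqref{eq:h} with $\kappa\to1$. Along a subsequence,
$Z\to Z^*\neq0$ and $h^2\to h_*^2\leq\omega$.

Summing~\eqref{eq:Z} over $j$ gives $\sum_j|Z_j|^{\kappa-1}Z_j=0$. Since
$|z|^{\kappa-1}z\to z$ uniformly on the unit disc, we obtain $\sum_jZ_j^*=0$ and
$L_{\one}Z^*=h_*^2Z^*$. Therefore $h_*^2=\omega$. Choose $u$ with $Z^*u\neq0$.
This vector has entries $C\cos(2\pi j/n+\phi)$, with $C\neq0$, so
$s_c^+(Z^*u)=2$. By~\eqref{eq:semi}, this contradicts~\eqref{eq:four}.\done

{\sl Proof of Thm.~\ref{thm:generic}.}
The time-one map of~\eqref{eq:norm} is a $C^1$ diffeomorphism of $\mathcal S$.
At an unstable shrinker its derivative has an eigenvalue larger than one. By
Prop.~\ref{prop:avoid}, the points of $\mathcal S$ whose solutions converge to
an unstable shrinker form a null set. The cone over this set is null in
$\mathcal P$. Thus for almost every $X(0)$, the limit $Y^*$ in
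Lemma~\ref{lem:limit} is not unstable. If one of the
conditions~\eqref{eq:range} holds, then $Y^*$ is round by
Prop.~\ref{prop:unstable}.

Now let $d=2$, and suppose that $s_c^-(X(0)u)\leq2$ for some $u\neq0$. The
vector $X(t)u$ solves $\dot x=-L(X(t))x$. By Prop.~\ref{prop:cvd}
and~\eqref{eq:semi}, $s_c^-(Y^*u)\leq2$. If $Y^*$ is not collinear, then its
turning number is one by~\eqref{eq:2k}, and it is round by
Thm.~\ref{thm:round}. If $Y^*$ is collinear and not unstable, then it is round
by Prop.~\ref{prop:unstable}.\done

\section{Conclusions}\label{sec:conc}

The linear polygon flow determines the limiting shape only up to an affine map.
We showed that any exponent $\beta>0$ removes this freedom when $n\neq4$. Every
convex polygon becomes regular, and its side length is asymptotic to
$(4\beta\sin^2(\pi/n)\,t)^{-1/\beta}$. This answers the question of Chow and
Glickenstein for convex polygons, and extends the local stability theorem
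in~\cite{GL} to a global one. The answer is also positive for almost every
polygon in dimension three or higher. In the plane it is positive for almost
every $n$-gon, for all $n$ when $\beta$ is small, and for all but finitely many
$n$ in general.

We have not proved the unrestricted almost everywhere statement when $d=2$,
$7\leq n<n_0$ and $\beta>\beta_0$, and our compactness argument gives no
numerical values for $n_0$ and $\beta_0$. To close this gap it would suffice to
show that the form~\eqref{eq:hess} has a negative direction at every planar
shrinker with turning number at least two.

Another question concerns simple polygons. Example~\ref{exa:simple} shows that
the exact analogue of Grayson's theorem fails for small $\beta$. It would be
interesting to know whether it fails for every $\beta>0$.

\end{document}
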